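\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{con}[theo]{Construction}
\newtheorem{termi}[theo]{Terminology}
\newtheorem{rem}[theo]{Remark}
\newtheorem{pr}[theo]{Example}
\newtheorem*{vari}{Variation}

\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\ce}{\mathcal E}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\set}{\mathrm{Set}}
\newcommand{\talgs}{T\text{-}\mathrm{Alg}_s}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\oc}{\mathsf c}
\newcommand{\ou}{\mathsf u}
\newcommand{\ov}{\mathsf v}
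\newcommand{\oh}{\mathsf h}

\title{Coherence for colax algebras beyond cartesian monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An adjunction transports algebraic structure, but only in a lax way. If $l\dashv r$ and the domain of $l$ is a strict monoidal category, the products $l(rx_1\otimes\dots\otimes rx_n)$ are associative only up to non-invertible comparison maps: they form a \textbf{colax} monoidal structure. In the same way, an adjunction out of a strict algebra for a 2-monad $T$ produces a colax $T$-algebra. For the identity 2-monad this is the comonad of the adjunction.

\textit{Coherence for colax algebras} is the converse statement, modelled on the Kleisli construction. It says that every colax algebra $A$ has a universal strict algebra $A'$, and that the unit $A\to A'$ has a left adjoint. Lack \cite{morita} proved this when $T$ preserves codescent objects of colax coherence data. \v{S}t\v{e}p\'an \cite[Theorem 4.4.3]{stepan} proved it for the 2-monads $\cat(T_0)$ induced by a \textbf{cartesian} monad $T_0$ on a category with pullbacks. He also asked for a 2-monad for which it fails \cite[Chapter 7]{stepan}.

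The paper addresses three questions.

\begin{itemize}
\item The free symmetric monoidal category 2-monad is not of the form $\cat(T_0)$, and most algebraic theories are not cartesian.

\textbf{Question 1}: Is there a coherence theorem that needs neither assumption?

\item For pseudo algebras on $\cat$ it is enough that $T$ preserves functors that are bijective on objects (Power \cite{power}). Every 2-monad $\cat(T_0)$ does so.

\textbf{Question 2}: Is this also enough for colax algebras? In particular, can the word ``cartesian'' simply be deleted from \v{S}t\v{e}p\'an's theorem?

\item An operation on a category $X$ may have any small category $J$ as its arity, that is, it may be defined on $X^J$.

\textbf{Question 3}: Which arities are compatible with coherence for colax algebras?
\end{itemize}

\noindent The answer to \textbf{Question 1} is yes (Theorem \ref{THM_main}). On any 2-category with lax limits of arrows and codescent objects of \textbf{strict reflexive} coherence data, coherence holds for every 2-monad that preserves these codescent objects. This covers all strongly finitary 2-monads, and so all operads in $\cat$ and all finitary algebraic theories. The proof replaces the colax resolution of $A$ by a strict simplicial diagram with the same cocones. The same replacement recovers \v{S}t\v{e}p\'an's theorem, with no assumption on the unit of the monad.

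\smallskip

\noindent The answer to \textbf{Question 2} is no (Theorem \ref{THM_counter}). Coherence fails for $\cat(T_0)$ for a pullback-preserving monad $T_0$ on $\set$ with one operation of countable arity. It also fails for a finitary 2-monad on $\cat$ that satisfies Power's hypothesis. In both cases we give a colax algebra that is not transported from a strict one along \textbf{any} adjunction.

\smallskip

\noindent \textbf{Question 3} has an exact answer for freely adjoined operations (Theorem \ref{THM_arities}). A free operation with skeletal arity $J$ satisfies coherence if and only if $J$ is discrete. It can be adjoined to every strongly finitary 2-monad without destroying coherence if and only if $J$ is finite and discrete.

\bigskip
\noindent \textbf{The paper is organized as follows}:
\begin{itemize}
\item Section \ref{SEC_prelim} collects the definitions and the known facts that we use.
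\item Section \ref{SEC_nerve} constructs the nerve of a colax algebra and compares it with the resolution.
\item Section \ref{SEC_main} proves the coherence theorem and lists examples.
\item Section \ref{SEC_counter} gives the two counterexamples.
\item Section \ref{SEC_arities} classifies the admissible arities.
\item Section \ref{SEC_open} records what is left open.
\end{itemize}

\subsection{Notational conventions}

2-categories, 2-functors, 2-monads and weighted (co)limits are strict. Composition of 1-cells and whiskering are written by juxtaposition, and $\circ$ is vertical composition of 2-cells. For a 2-monad $(T,m,i)$ on $\ck$, we write $\talgs$ for the 2-category of strict algebras and strict morphisms, and $U:\talgs\to\ck$ for the forgetful 2-functor.

\subsection{Relation to earlier work}

The prototype for lax coherence is Street's work on lax functors \cite{street}. The passage from a preserved codescent object to an adjunction, which we repeat in Proposition \ref{PROP_adjunction}, is due to Lack \cite[Section 8]{morita}; see also \cite{hirata} and \cite[Section 2.10]{stepan}. For pseudo algebras, preservation of reflexive codescent objects was used by Lack \cite{codescent}, and his result is the model for Theorem \ref{THM_main}(a). Strict reflexive codescent objects were studied by Bourke \cite{bourke} and Weber \cite{weber}.

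For cartesian monads, the underlying generalized multicategory of a colax algebra is a known construction (\cite{leinster}, \cite{unified}, \cite[Section 6.2]{stepan}), and our nerve imitates it. Lax limits of arrows are a standard tool for lax morphisms \cite{enhanced}. The results we claim as new are Proposition \ref{PROP_cocones} for an arbitrary 2-monad, Theorem \ref{THM_main}(a), and Theorems \ref{THM_counter} and \ref{THM_arities}. Shulman \cite{shulman} showed that coherence can fail for pseudo algebras. In the examples of Section \ref{SEC_counter}, by contrast, every pseudo algebra is equivalent to a strict one.

\section{Colax algebras and codescent objects}\label{SEC_prelim}

\begin{defi}
A \textit{colax $T$-algebra} consists of a 1-cell $a:TA\to A$ and 2-cells $\gamma:am_A\Rightarrow aTa$ and $\iota:ai_A\Rightarrow 1_A$ such that:
\begin{align}
\gamma T^2a\circ\gamma m_{TA}&=aT\gamma\circ\gamma Tm_A,\tag{A1}\label{A1}\\
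aT\iota\circ\gamma Ti_A&=1_a,\tag{A2}\label{A2}\\
\iota a\circ\gamma i_{TA}&=1_a.\tag{A3}\label{A3}
\end{align}
It is \textit{normal} if $\iota$ is invertible. A \textit{lax morphism} from $A$ to a strict algebra $(B,b)$ is a 1-cell $r:A\to B$ with a 2-cell $\bar r:bTr\Rightarrow ra$ such that:
\begin{equation}\label{EQ_lax}
r\gamma\circ\bar rm_A=\bar rTa\circ bT\bar r,\qquad r\iota\circ\bar ri_A=1_r.
\end{equation}
\end{defi}

\begin{termi}
A \textit{strictification} of $A$ is a reflection $p:A\to A'$ of $A$ along the inclusion of $\talgs$ into the 2-category of colax algebras and lax morphisms. As in \cite{stepan}, \textit{coherence for colax algebras holds} for $T$ if every colax algebra has a strictification and each $p$ has a left adjoint in $\ck$.
\end{termi}

Let $(B,b)$ be a strict algebra and let $l\dashv r:A\to B$ have unit $\eta$ and counit $\epsilon$. The \textit{transported} colax algebra structure on $A$ is $(lbTr,\ lbT(\eta bTr),\ \epsilon)$, and $(r,\eta bTr)$ is then a lax morphism (dual to \cite[Section 8]{morita}).

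\begin{defi}\label{DEF_reflexive}
\textit{Reflexive coherence data} $X$ is a 2-truncated simplicial object. It consists of 1-cells
\[
\delta_0,\delta_1,\delta_2:X_2\to X_1,\quad \partial_0,\partial_1:X_1\to X_0,\quad \sigma:X_0\to X_1,\quad\sigma_0,\sigma_1:X_1\to X_2
\]
that strictly satisfy:
\begin{gather*}
\partial_0\sigma=\partial_1\sigma=1,\qquad \partial_1\delta_2=\partial_1\delta_1,\qquad \partial_0\delta_2=\partial_1\delta_0,\qquad\partial_0\delta_0=\partial_0\delta_1,\\
\delta_0\sigma_0=\delta_1\sigma_0=\delta_1\sigma_1=\delta_2\sigma_1=1,\qquad
\delta_2\sigma_0=\sigma\partial_1,\qquad\delta_0\sigma_1=\sigma\partial_0,\qquad\sigma_0\sigma=\sigma_1\sigma.
\end{gather*}
A \textit{cocone} for $X$ is a 1-cell $f:X_0\to Y$ with a 2-cell $\zeta:f\partial_1\Rightarrow f\partial_0$ such that:
\begin{equation}\label{EQ_cocone}
\zeta\sigma=1_f,\qquad \zeta\delta_1=\zeta\delta_0\circ\zeta\delta_2.
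\end{equation}
A morphism of cocones is a 2-cell $\rho:f\Rightarrow f'$ with $\rho\partial_0\circ\zeta=\zeta'\circ\rho\partial_1$. The 2-universal cocone is the \textit{codescent object} of $X$. We call these colimits \textit{reflexive codescent objects}.
\end{defi}

\begin{defi}
The \textit{resolution} $\res(A)$ of a colax algebra is the diagram in $\talgs$ formed by the free algebras $T^3A$, $T^2A$, $TA$, the 1-cells $m_{TA}$, $Tm_A$, $T^2a$, $m_A$, $Ta$, $Ti_A$, and the 2-cells $T\gamma$, $T\iota$. A \textit{cocone} for it is a 1-cell $f:TA\to Y$ with a 2-cell $\xi:fm_A\Rightarrow fTa$ such that:
\begin{align}
fT\iota\circ\xi Ti_A&=1_f,\tag{R1}\label{R1}\\
\xi T^2a\circ\xi m_{TA}&=fT\gamma\circ\xi Tm_A.\tag{R2}\label{R2}
\end{align}
Morphisms of cocones are the 2-cells $\rho:f\Rightarrow f'$ with $\rho Ta\circ\xi=\xi'\circ\rho m_A$. The 2-universal cocone is again called the codescent object.
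\end{defi}

We use the same words for the image of either diagram under a 2-functor $F$, and we omit $F$ from the formulas. For instance, \eqref{A1} and \eqref{A2} say that $(a,\gamma)$ is a cocone for $U\res(A)$. We will use the following facts.

\begin{itemize}
\item The assignment $(r,\bar r)\mapsto(bTr,bT\bar r)$ identifies lax morphisms $A\to B$ with cocones for $\res(A)$ in $\talgs$. So a strictification is the same as a codescent object $(e:TA\to A',\xi)$ of $\res(A)$ in $\talgs$, and then $p=ei_A$ (\cite{codescent}, \cite[Section 2.10]{stepan}).
\item The 2-functor $U$ creates every weighted colimit that is preserved by $T$ and $T^2$.
\item In $\cat$, reflexive codescent objects commute with finite products \cite[Proposition 8.41]{bourke}.
\end{itemize}

Finally, the \textit{lax limit} of a 1-cell $f:X\to A$ is the comma object $f\downarrow A$. A 1-cell $Z\to f\downarrow A$ is a triple $\langle x,y,\phi\rangle$ with $x:Z\to X$, $y:Z\to A$ and $\phi:fx\Rightarrow y$. A 2-cell $\langle x,y,\phi\rangle\Rightarrow\langle x',y',\phi'\rangle$ is a pair $(\alpha,\beta)$ with $\beta\circ\phi=\phi'\circ f\alpha$.

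\section{The nerve of a colax algebra}\label{SEC_nerve}

In this section $\ck$ has lax limits of arrows, $T$ is \textbf{any} 2-monad on $\ck$, and $(A,a,\gamma,\iota)$ is a colax algebra. We do not assume that $T$ preserves any limits.

\begin{con}
Form two lax limits, with the following projections and universal 2-cells:
\begin{align*}
N_1&:=a\downarrow A, & d&:N_1\to TA, & c&:N_1\to A, & \lambda&:ad\Rightarrow c,\\
N_2&:=(aTc)\downarrow A, & d'&:N_2\to TN_1, & c'&:N_2\to A, & \lambda'&:aTc\,d'\Rightarrow c'.
\end{align*}
One may think of $N_1$ as the object of multimorphisms of $A$, and of $N_2$ as the object of composable pairs. Put
\[
\tau:=aT\lambda\circ\gamma Td:am_ATd\Rightarrow aTc,
\]
and define:
\begin{align*}
s&:=\langle i_A,1_A,\iota\rangle:A\to N_1,\\
n&:=\langle Tc\,d',c',\lambda'\rangle:N_2\to N_1, & k&:=\langle m_ATd\,d',c',\lambda'\circ\tau d'\rangle:N_2\to N_1,\\
s_0&:=\langle Ts\,d,c,\lambda\rangle:N_1\to N_2, & s_1&:=\langle i_{N_1},c,\iota c\rangle:N_1\to N_2.
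\end{align*}
The \textit{nerve} $N(A)$ consists of the free algebras $TN_2$, $TN_1$, $TA$ and the strict morphisms:
\begin{gather*}
\partial_1=m_ATd,\qquad\partial_0=Tc,\qquad\sigma=Ts,\\
\delta_2=m_{N_1}Td',\qquad\delta_1=Tk,\qquad\delta_0=Tn,\qquad\sigma_0=Ts_0,\qquad\sigma_1=Ts_1.
\end{gather*}
\end{con}

\begin{lemma}
$N(A)$ is reflexive coherence data in $\talgs$.
\end{lemma}
\begin{proof}
By \eqref{A2} we have $\tau Ts=aT\iota\circ\gamma Ti_A=1$. By 2-naturality of $i$, interchange and \eqref{A3}:
\[
\iota c\circ\tau i_{N_1}=\iota c\circ ai_A\lambda\circ\gamma i_{TA}d=\lambda\circ\iota ad\circ\gamma i_{TA}d=\lambda.
\]
These two equations give $ks_0=ks_1=\langle d,c,\lambda\rangle=1$. Directly from the definitions, $ns_0=1$, $ns_1=sc$, $s_0s=s_1s$, $cs=1$ and $cn=ck$. Applying $T$ gives all the identities of Definition \ref{DEF_reflexive} that involve neither $\partial_1$ nor $\delta_2$.

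The other five are equations between strict morphisms out of free algebras, so it is enough to check them after precomposing with $i$. They become:
\[
ds=i_A,\qquad m_ATd\,d'=dk,\qquad Tc\,d'=dn,\qquad d's_1=i_{N_1},\qquad d's_0=Ts\,d.
\]
Each holds by definition.
\end{proof}

The next result is the key step. It removes all the 2-cells from the resolution, in a way that every 2-functor respects.

\begin{prop}\label{PROP_cocones}
Let $F:\talgs\to\cl$ be any 2-functor. The assignment
\[
(f,\xi)\mapsto(f,\ fT\lambda\circ\xi Td)
\]
is an isomorphism from the category of cocones for $F\res(A)$ with apex $Y$ to the category of cocones for $FN(A)$ with apex $Y$. It is 2-natural in $Y$.
\end{prop}
\begin{proof}
Apart from $f$, $\xi$, $\zeta$ and $\rho$, every cell occurring in a composite below is a cell of $\talgs$, so the computations make sense after applying $F$.

\textbf{The 2-cells}. Put $j:=\langle 1_{TA},a,1_a\rangle:TA\to N_1$, and let $\varepsilon:jd\Rightarrow 1_{N_1}$ be the 2-cell with $d\varepsilon=1_d$ and $c\varepsilon=\lambda$. Given $\xi:fm_A\Rightarrow fTa$, put $\zeta:=fT\lambda\circ\xi Td$. Then $\zeta Tj=\xi$, because $dj=1$ and $\lambda j=1$. Conversely, let $\zeta:fm_ATd\Rightarrow fTc$ be any 2-cell. Interchange of $\zeta$ with $T\varepsilon$ gives:
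\[
fT\lambda\circ\zeta Tj\,Td=fTc\,T\varepsilon\circ\zeta T(jd)=\zeta\circ fm_ATd\,T\varepsilon=\zeta.
\]
So $\xi\mapsto\zeta$ is a bijection, with inverse $\zeta\mapsto\zeta Tj$.

\textbf{The unit axiom}. We have $\zeta\sigma=fT\iota\circ\xi Ti_A$. So $\zeta\sigma=1$ is the same as \eqref{R1}.

\textbf{The composition axiom}. Put
\[
\omega:=T^2d\,Td':TN_2\to T^3A,\qquad \beta:=fT\lambda'\circ fTa\,T^2\lambda\,Td'.
\]
From the definition of $k$:
\[
\zeta\delta_1=fT(\lambda k)\circ\xi T(dk)=\beta\circ(fT\gamma\circ\xi Tm_A)\omega.
\]
From the definition of $n$, the 2-naturality of $m$, and interchange of $\xi$ with $T^2\lambda$:
\begin{align*}
\zeta\delta_0\circ\zeta\delta_2
&=fT\lambda'\circ\xi T^2c\,Td'\circ fm_AT^2\lambda\,Td'\circ\xi m_{TA}\omega\\
&=\beta\circ(\xi T^2a\circ\xi m_{TA})\omega.
\end{align*}
So \eqref{R2} implies the second equation of \eqref{EQ_cocone}. For the converse, whisker with $Tj'$, where $j':=\langle Tj,aTa,1\rangle:T^2A\to N_2$. Since $\omega Tj'=1$ and $\beta Tj'=1$, we obtain \eqref{R2}.

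\textbf{Morphisms}. If $\rho Ta\circ\xi=\xi'\circ\rho m_A$, then
\[
\rho Tc\circ\zeta=f'T\lambda\circ(\rho Ta\circ\xi)Td=\zeta'\circ\rho m_ATd.
\]
The converse follows by whiskering with $Tj$. Finally, the formula for $\zeta$ commutes with whiskering by cells with domain $Y$, which gives 2-naturality.
\end{proof}

\begin{prop}\label{PROP_adjunction}
Assume that $UN(A)$ has a codescent object in $\ck$ that is preserved by $T$ and $T^2$. Then $A$ has a strictification $p:A\to A'$, and $p$ has a left adjoint $q$ with counit $\iota$. Transport along $q\dashv p$ gives back exactly $(a,\gamma,\iota)$.
\end{prop}
\begin{proof}
The codescent object lifts to $\talgs$; call the resulting algebra $(A',a')$. Apply Proposition \ref{PROP_cocones} with $F=1$ and with $F=U$. We obtain a cocone $(e:TA\to A',\xi)$ that is the codescent object of $\res(A)$ in $\talgs$ and also of $U\res(A)$ in $\ck$. So $p=ei_A$ is a strictification. The rest is Lack's argument.

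The cocone $(a,\gamma)$ induces $q:A'\to A$ with $qe=a$ and $q\xi=\gamma$. Thus $\iota$ is a 2-cell $qp\Rightarrow 1$. Whiskering \eqref{R2} with $i_{T^2A}$ gives:
\[
\xi i_{TA}Ta\circ\xi=p\gamma\circ\xi i_{TA}m_A.
\]
This says that $\xi i_{TA}:e\Rightarrow pa$ is a morphism of cocones $(e,\xi)\to(pqe,pq\xi)$. So there is a unique $\eta:1\Rightarrow pq$ with $\eta e=\xi i_{TA}$. The triangle identities follow from \eqref{R1} and \eqref{A3}:
\[
p\iota\circ\eta p=(eT\iota\circ\xi Ti_A)i_A=1,\qquad(\iota q\circ q\eta)e=\iota a\circ\gamma i_{TA}=1.
\]
Since $e$ and $\xi$ lie in $\talgs$, we have $a'Tp=e$ and $a'T\xi=\xi m_{TA}$. The transported action is therefore $qe=a$, and the transported coassociator is $qa'T(\eta e)=q\xi m_{TA}Ti_{TA}=\gamma$.
\end{proof}

\section{The coherence theorem}\label{SEC_main}

For a category $\ce$ with pullbacks, $\cat(\ce)$ is the 2-category of categories internal to $\ce$. It has lax limits of arrows. A pullback-preserving functor $H$ induces a pullback-preserving 2-functor $\cat(H)$. A cartesian natural transformation induces a cartesian 2-natural transformation whose components are discrete fibrations. See \cite[Section 2.6]{stepan}.

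A \textit{catead} in $\cat(\ce)$ is an internal category $X$ in $\cat(\ce)$ whose source and target span is a two-sided discrete fibration. Every catead has a codescent object, namely the internal category in $\ce$ with object of objects $\ob X_0$ and object of morphisms $\ob X_1$ \cite[Theorem 3.65]{bourke}. Two-sided discrete fibrations, cateads and this colimit cocone are all defined by pullbacks in $\ce$. So they are preserved by each $\cat(H)$.

\begin{theo}[Coherence for colax algebras]\label{THM_main}
Let $T$ be a 2-monad on a 2-category $\ck$, and assume one of the following:
\begin{itemize}
\item[(a)] $\ck$ has lax limits of arrows and reflexive codescent objects, and $T$ preserves reflexive codescent objects;
\item[(b)] $\ck=\cat(\ce)$ and $T=\cat(T_0)$, where $\ce$ has pullbacks and $T_0$ is a pullback-preserving monad with cartesian multiplication.
\end{itemize}
Then coherence for colax algebras holds for $T$. Moreover, every colax algebra $A$ is obtained from $A'$ by transport along the adjunction $q\dashv p$.
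\end{theo}
\begin{proof}
In case (a), the hypothesis of Proposition \ref{PROP_adjunction} is immediate. In case (b), it is enough to show that $UN(A)$ is a catead.

\textbf{Composable pairs}. The maps $d',n$ exhibit $N_2$ as the pullback of $Tc$ and $d$. Apply $T$, and paste with the naturality square of $m$ at $c$, which is a pullback. This shows that $\delta_2,\delta_0$ exhibit $TN_2$ as the pullback of $\partial_0$ and $\partial_1$.

\textbf{Associativity}. In the same way, the object of composable triples is $TN_3$, where $N_3$ is the pullback of $Tc':TN_2\to TA$ and $d$. Denote its projections by $z:N_3\to TN_2$ and $g:N_3\to N_1$. The two ternary composites are the images under $T$ of two maps $N_3\to N_1$. Writing $(-,-)$ for maps into the pullback $N_2$, these are:
\[
k(\delta_1z,\,g),\qquad k(\delta_2z,\,k(\delta_0z,g)).
\]
They have the same composites with $d$ and with $c$. Their 2-cell components are $\lambda g\circ\tau\delta_1z$ and $\lambda g\circ\tau\delta_0z\circ\tau\delta_2z$. These agree, because $(a,\tau)$ is the cocone that Proposition \ref{PROP_cocones} assigns to $(a,\gamma)$.

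\textbf{The span}. The projections $(d,c)$ of a comma object form a two-sided discrete fibration, with $d$ the contravariant leg. Hence so do $(Td,Tc)$. Composing the contravariant leg with a discrete fibration preserves this property, since arrows lift uniquely along a discrete fibration and only identities lie over identities. As $m_A$ is a discrete fibration, $(m_ATd,Tc)$ is a two-sided discrete fibration.
\end{proof}

Case (b) is \cite[Theorem 4.4.3]{stepan} without the assumption that the unit is cartesian. In both cases, a normal colax algebra is reflectively embedded in a strict one, since the counit of $q\dashv p$ is $\iota$.

\begin{vari}
Reversing the order of the faces identifies reflexive codescent objects in $\ck^{co}$ with those in $\ck$. So (a), with oplax limits of arrows in place of lax ones, also gives coherence for \textbf{lax} algebras: the inclusion of $\talgs$ into lax algebras and colax morphisms has a left 2-adjoint, and the components of the unit have right adjoints in $\ck$.
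\end{vari}

\begin{rem}
The assumption about limits in (a) cannot just be omitted. Let $\ck$ be the free 2-category on a comonad $t$, and let $T$ be the identity. The 1-cells of $\ck$ are the powers of $t$. So all reflexive coherence data is constant, and has a codescent object. If $t$ had a strictification, the proof of Proposition \ref{PROP_adjunction} would give $q\dashv p$ with $qp=t$, and hence $pq=t$. But $\ck$ has no 2-cell $1\Rightarrow t$.
\end{rem}

\subsection{Examples}

Let $I$ be a set. A 2-functor $\cat^I\to\cat$ is \textit{strongly finitary} if it lies in the closure of the finite products of projections under small weighted colimits (compare \cite{kellylack}). A 2-monad on $\cat^I$ is strongly finitary if each of its components is.

\begin{cor}\label{COR_sf}
Coherence for colax algebras and for lax algebras holds for every strongly finitary 2-monad on $\cat^I$.
\end{cor}
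\begin{proof}
Reflexive codescent objects commute with finite products in $\cat$, and with all weighted colimits. So Theorem \ref{THM_main}(a) and its dual apply.
\end{proof}

\begin{pr}[Operads]
An operad $P$ in $\cat$ gives the strongly finitary 2-monad $X\mapsto\sum_nP(n)\times_{\Sigma_n}X^n$. The actions of the symmetric groups need not be free. This includes symmetric and braided monoidal categories. The symmetric case is the one that \cite[Section 2.6]{stepan} singles out as lying outside the class $\cat(T_0)$.
\end{pr}

\begin{pr}[Algebraic theories]\label{PR_theories}
Any finitary monad $T_0$ on $\set^I$ extends to the strongly finitary 2-monad $TX=\int^nT_0(n)\times X^n$, where $n$ ranges over the finite $I$-sorted sets. Its strict algebras are the categories internal to $T_0$-algebras. So coherence holds for the theories of commutative monoids, groups, rings and lattices.

If $T_0$ preserves pullbacks, then $\cat(T_0)$ has the same 2-category of strict algebras over $\cat^I$ \cite[Section 2.6]{stepan}, and so $T\cong\cat(T_0)$. Thus for \textbf{finitary} monads on $\set^I$, the word ``cartesian'' can be deleted from \v{S}t\v{e}p\'an's theorem.
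\end{pr}

\section{There is no lax version of Power's theorem}\label{SEC_counter}

Power's theorem \cite{power} says that if a 2-monad on $\cat$ preserves functors that are bijective on objects, then each of its pseudo algebras is equivalent to a strict one.

\begin{theo}\label{THM_counter}
There are two 2-monads $T$ on $\cat$, both preserving functors that are bijective on objects, such that:
\begin{itemize}
\item[(I)] the first is $\cat(T_0)$ for a pullback-preserving monad $T_0$ on $\set$ that has cartesian unit and preserves $\aleph_1$-filtered colimits;
\item[(II)] the second is finitary.
\end{itemize}
Each has a normal colax algebra $A$ such that no lax morphism from $A$ to a strict algebra has a left adjoint in $\cat$. In particular, coherence for colax algebras fails, and $A$ is not transported from a strict algebra along any adjunction.
\end{theo}

In both cases $\talgs$ is cocomplete \cite[Theorem 3.8]{bkp}, so strictifications exist. What fails is the existence of the adjoint. We treat the two cases together.

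\subsection{The 2-monads}

Put $I=\mathbb N$ in case (I) and $I=\{0\}$ in case (II). A strict algebra is a category $B$ with an object $\oc$ and functors $\ou,\ov:B\to B$ and $\oh:B\times B^I\to B$ that satisfy the following equations of functors:
\[
\ov(\ou(-))=\oc,\qquad \oh(-;(\oc)_{j\in I})=1_B.
\]
In case (II) we also require $\oh(1_b;f)=\oh(1_b;g)$ whenever $f$ and $g$ are parallel.

Call a well-founded term \textit{reduced} if it has no subterm of the form $\ov(\ou(t))$ or $\oh(t;(\oc)_j)$. This depends only on the \textit{shape} $s$ of the term, obtained by forgetting the names of its variables. Let $P(s)$ be the set of variable occurrences in $s$. It is countable in case (I) and finite in case (II). Let $P'(s)\subseteq P(s)$ consist of the occurrences lying inside an argument of some $\oh$ other than the first. Let $X_{\mathrm{pre}}$ be the preorder reflection of a category $X$. The free algebra on $X$ is the following sum over reduced shapes:
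\[
\text{(I)}\quad TX=\sum_sX^{P(s)},\qquad\qquad
\text{(II)}\quad TX=\sum_sX^{P(s)\setminus P'(s)}\times X_{\mathrm{pre}}^{P'(s)}.
\]
The operations act by forming terms, except that $\ov(\ou(t))$ is $\oc$ and $\oh(t;(\oc)_j)$ is $t$. The universal property follows by induction on $s$. In case (II) this uses that $\oh$ factors through $B\times B_{\mathrm{pre}}$, and that preorder reflection preserves finite products.

The properties of $T$ listed in the theorem can be read off from these formulas. In case (I), $T_0$ is given by the same formula on sets.

The objects of $TX$ are the reduced terms in the objects of $X$, and morphisms preserve shape. When an object $t$ of $TX$ is used as a variable of $T^2X$, we write it as $[t]$. So for $n\in X$, the objects $\ou[n]$ and $[\ou(n)]$ of $T^2X$ are different, and $m_X$ sends both to $\ou(n)$.

\subsection{The colax algebra}

Choose a poset $D$ and an abelian group $G$ as follows.
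\begin{itemize}
\item[(I)] $D$ is the zigzag $0\to1\leftarrow2\to3\leftarrow\cdots$, and $G$ is the quotient of $\mathbb Z^I$ by the bounded sequences.
\item[(II)] $D$ is the discrete poset $\{0,1\}$, and $G=\mathbb Z^I=\mathbb Z$.
\end{itemize}
Write $\langle z\rangle\in G$ for the class of $z\in\mathbb Z^I$. If there is a morphism $z\to z'$ in $D^I$, then $\langle z\rangle=\langle z'\rangle$. On the other hand, $\langle z\rangle\neq0$ for some object $z$ of $D^I$.

\begin{con}\label{CON_A}
The category $A$ contains $D$ as a full subcategory and has four more objects $x,y,o,\top$. The object $\top$ is terminal. We put $A(x,o)=A(o,o)=G$, with composition given by addition. There are no other non-identity morphisms.

We call the following objects of $TA$ \textit{live}, and define $a$ on them as shown:
\begin{itemize}
\item[(1)] a variable $\alpha\neq\top$, with $a(\alpha)=\alpha$;
\item[(2)] $\ou(n)$ for $n\in D$, with value $y$;
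\item[(3)] $\oh(x;(t_j)_j)$, where each $t_j$ is $\oc$ or $\ov(y)$ and not all are $\oc$, with value $o$.
\end{itemize}
The domain of a morphism into a live term is live. The only morphism of $TA$ into the variable $x$, or into a term of type (3), is the identity. Let $a$ be the identity on morphisms between variables, let it send morphisms between terms of type (2) to $1_y$, and let it send all terms that are not live to $\top$. This defines a functor $a:TA\to A$ with $ai_A=1$. Put $\iota=1$.

Next we define $\gamma_w:am_A(w)\to aTa(w)$ for $w\in T^2A$. If $Ta(w)$ is not live, $\gamma_w$ is the unique morphism into $\top$. Suppose that $Ta(w)$ is live. The terms with value $x$ or $n\in D$ are just those variables, and the terms with value $y$ are $y$ and the $\ou(n)$. So there are three possibilities:
\begin{itemize}
\item[(i)] $w=[t]$ with $t$ live. Put $\gamma_w=1_{a(t)}$.
\item[(ii)] $w=\ou[n]$ with $n\in D$. Put $\gamma_w=1_y$.
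\item[(iii)] $w=\oh([x];(w_j)_j)$, where each $w_j$ is $\oc$, $\ov[y]$ or $\ov[\ou(z_j)]$ with $z_j\in D$, and not all are $\oc$. Put $z_j=0$ when $w_j$ is $\oc$ or $\ov[y]$. The term $m_A(w)$ is either $x$ or of type (3), so $A(am_A(w),o)=G$. Put $\gamma_w=\langle z\rangle$.
\end{itemize}
\end{con}

\begin{lemma}
$(A,a,\gamma,\iota)$ is a colax $T$-algebra.
\end{lemma}
\begin{proof}
Equations between morphisms into $\top$ or into $y$ hold automatically. We use this without further comment.

\textbf{Naturality}. Let $w\to w'$ be a morphism of $T^2A$ with $Ta(w')$ live. If $w'$ has type (i), both components of $\gamma$ are identities, and $am_A$ and $aTa$ agree on the morphism. If $w'$ has type (iii), then so does $w$, and there is a morphism $z\to z'$ in $D^I$. So $\gamma_w=\gamma_{w'}$, while $m_A$ and $Ta$ send the morphism to identities.

\textbf{The unit axioms}. Axiom \eqref{A3} is clause (i). For \eqref{A2}, note that when $t$ has type (3), the term $Ti_A(t)$ has type (iii) with $z=0$.

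\textbf{Associativity}. Let $W\in T^3A$. We must show that:
\[
\gamma_{T^2a(W)}\circ\gamma_{m_{TA}(W)}=a((T\gamma)_W)\circ\gamma_{Tm_A(W)}.
\]
If $W=[w]$, both sides are $\gamma_w$. The only other case to check is that $T^2a(W)$ has type (iii). Then $W=\oh([[x]];(W_j)_j)$, where each $W_j$ is $\oc$ or $\ov[\omega_j]$ and there are three possibilities for $\omega_j\in T^2A$. The table shows the $j$-th argument of $\oh$ under each of the three maps.
\[
\begin{array}{c|ccc}
\omega_j & T^2a & m_{TA} & Tm_A\\\hline
{[y]} & \ov[y] & \ov[y] & \ov[y]\\
{[\ou(z'_j)]} & \ov[y] & \ov[\ou(z'_j)] & \ov[\ou(z'_j)]\\
\ou[z''_j] & \ov[\ou(z''_j)] & \oc & \ov[\ou(z''_j)]
\end{array}
\]
Extend $z'$ and $z''$ by zero to all of $I$; their supports are disjoint. The left-hand side is $\langle z''\rangle+\langle z'\rangle$. This is also true when $m_{TA}(W)$ reduces to $[x]$, since then $z'=0$ and $\gamma_{[x]}=1_x$. On the right-hand side, $(T\gamma)_W$ is a morphism into a term of type (3), so it is an identity. What remains is $\gamma_{Tm_A(W)}=\langle z'+z''\rangle$.
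\end{proof}

\begin{proof}[Proof of Theorem \ref{THM_counter}]
Let $(r,\bar r):A\to B$ be a lax morphism into a strict algebra. For $z\in D^I$, consider
\[
w=\oh\big([x];(\ov[\ou(z_j)])_j\big).
\]
Then $m_A(w)=x$ and $\gamma_w=\langle z\rangle:x\to o$. The second equation of \eqref{EQ_lax} gives $\bar r_x=1$. The first one, evaluated at $w$, then gives:
\begin{equation}\label{EQ_collapse}
r\langle z\rangle=\bar r_{\oh(x;(\ov(y))_j)}\circ\oh\big(1_{rx};(\ov(\bar r_{\ou(z_j)}))_j\big).
\end{equation}
For all $n\in D$, the morphisms $\ov(\bar r_{\ou(n)})$ go from $\oc$ to $\ov(ry)$.

In case (I) they are all equal. Indeed, for $f:n\to n'$ in $D$, naturality gives $\bar r_{\ou(n)}=\bar r_{\ou(n')}\circ\ou(rf)$, while $\ov(\ou(rf))=1_\oc$ and $D$ is connected. In case (II), $\oh(1_{rx};-)$ identifies parallel morphisms. So in both cases the right-hand side of \eqref{EQ_collapse} is independent of $z$. Thus $r$ identifies two distinct morphisms $\alpha,\beta:x\to o$.

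If $r$ had a left adjoint with counit $\epsilon$, we would get $\alpha\circ\epsilon_x=\beta\circ\epsilon_x$. But the only morphism into $x$ is the identity. So $\alpha=\beta$, a contradiction.
\end{proof}

\begin{rem}
Example \ref{PR_theories} and case (I) together determine the exact range of ranks. For a regular cardinal $\kappa$, coherence holds for $\cat(T_0)$ for \textbf{all} pullback-preserving monads $T_0$ on $\set$ that preserve $\kappa$-filtered colimits if and only if $\kappa=\aleph_0$. Case (II) shows that ``strongly finitary'' in Corollary \ref{COR_sf} cannot be weakened to ``finitary and preserving bijections on objects''.
\end{rem}

\section{The admissible arities}\label{SEC_arities}

\begin{defi}
Let $S$ be a 2-monad on $\cat$ and $J$ a small category. Denote by $S_J$ the 2-monad on $\cat\times\cat$ given by:
\[
S_J(X,Y)=(SX,\ Y+(SX)^J).
\]
Its strict algebras consist of a strict $S$-algebra $B$, a category $Z$ and a functor $k:B^J\to Z$. So $S_J$ adjoins to $S$ a free operation of arity $J$, with values in a second sort. We write $1_J$ when $S$ is the identity.
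\end{defi}

Every category is equivalent to a skeletal one, and we state the result for skeletal arities.

\begin{theo}\label{THM_arities}
Let $J$ be a small skeletal category.
\begin{enumerate}
\item Coherence for colax algebras holds for $1_J$ if and only if $J$ is discrete.
\item Coherence for colax algebras holds for $S_J$ for every strongly finitary $S$ if and only if $J$ is finite and discrete.
\end{enumerate}
\end{theo}

The two ``only if'' parts rest on the following lemma. It shows that coherence forces a weak form of preservation of codescent objects.

\begin{lemma}\label{LEM_necessary}
Let $A$ be a colax $S$-algebra with a strictification, given by the cocone $(e:SA\to A',\xi)$. Let $(g:(SA)^J\to Y,\theta)$ be the codescent object of $(U\res(A))^J$ in $\cat$. Let $\kappa:Y\to(A')^J$ be the functor with $\kappa g=e^J$ and $\kappa\theta=\xi^J$. If coherence for colax algebras holds for $S_J$, then $\kappa$ has a left adjoint.
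\end{lemma}
\begin{proof}
We extend the structure of $A$ to a colax $S_J$-algebra structure on $(A,Y)$. The second component of the action is $[1_Y,g]:Y+(SA)^J\to Y$, and that of the counitor is the identity. The second component of the coassociator is defined on $Y+(SA)^J+(S^2A)^J$. It is $\theta$ on the last summand and the identity on the others. On the last summands of their domains, \eqref{A1} and \eqref{A2} are the cocone axioms for $(g,\theta)$. Both sides of \eqref{A1} are $\theta$ on the summand $(S^2A)^J$. All the remaining conditions are equations between identities.

By \eqref{EQ_lax}, a lax morphism from $(A,Y)$ to a strict algebra $(B,Z,k)$ consists of a lax morphism $A\to B$, a functor $r_2:Y\to Z$, and a morphism of cocones
\[
(k(r'e)^J,\ k(r'\xi)^J)\to(r_2g,\ r_2\theta).
\]
Here $r':A'\to B$ is the strict morphism corresponding to the lax one. Such a morphism of cocones is the same as a natural transformation $k(r')^J\kappa\Rightarrow r_2$.

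Let $L$ be the category that contains $(A')^J$ and $Y$ as disjoint full subcategories, with
\[
L(\alpha,\upsilon)=(A')^J(\alpha,\kappa\upsilon),\qquad L(\upsilon,\alpha)=\emptyset\qquad(\alpha\in(A')^J,\ \upsilon\in Y).
\]
It is the cocomma object of $\kappa$ and $1_Y$. So $r_2$ and the natural transformation amount to a functor $L\to Z$ that restricts to $k(r')^J$. The 2-cells correspond in the same way, by the two-dimensional universal properties of $A'$, $Y$ and $L$.

Hence the strictification of $(A,Y)$ is $(A',L)$, and the second component of the unit is the inclusion $Y\to L$. If this inclusion has a left adjoint, then each functor $(A')^J(\alpha,\kappa-)$ is representable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM_arities}]
\textbf{Sufficiency}. If $J$ is discrete, then $1_J$ is induced by the cartesian monad $(X,Y)\mapsto(X,Y+X^J)$ on $\set\times\set$, and Theorem \ref{THM_main}(b) applies. If $J$ is also finite and $S$ is strongly finitary, then $S_J$ is strongly finitary, and Corollary \ref{COR_sf} applies.

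\textbf{Non-discrete arities}. Assume that coherence holds for $1_J$. Let $\Lambda$ be an infinite set at least as large as the set of morphisms of $J$. Let $A$ be a small full subcategory of $\set$ that consists of sets of the same cardinality as $\Lambda$, contains $\Lambda$, and is closed under $2\times-$. The comonad $2\times-$ makes $A$ a colax algebra for the identity 2-monad.

In Lemma \ref{LEM_necessary}, $A'$ and $Y$ are now the Kleisli categories of $2\times-$ on $A$ and on $A^J$. A morphism of $A'$ is a pair of parallel functions. So an object of $(A')^J$ is a pair $(P,Q)$ of functors $J\to A$ that agree on objects, and a morphism is a pair of natural transformations. The functor $\kappa$ is the full inclusion $V\mapsto(V,V)$.

By the lemma, each $(P,Q)$ has a reflection $(\alpha,\beta):(P,Q)\to(V,V)$. Its universal property says that precomposition with $\alpha+\beta$ is a bijection
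\[
A^J(V+V,V')\to A^J(P+Q,V')
\]
for all $V'$. So $\alpha+\beta$ is invertible, and $P\cong V\cong Q$.

Take $Q$ constant at $\Lambda$. Take $P$ isomorphic to $\Lambda\times\sum_{j\in J}J(j,-)$, with each of its values identified with $\Lambda$. Since $P\cong Q$, the functor $P$ sends every morphism to a bijection and every endomorphism to an identity. So $J$ is a groupoid with trivial automorphism groups. Being skeletal, it is discrete. This proves 1, and also the necessity of discreteness in 2.

\textbf{Infinite arities}. Let $J$ be infinite and discrete, say $J\supseteq\mathbb N$. Let $T$ and $A$ be as in case (I) of Section \ref{SEC_counter}. Let $S\subseteq T$ be the sub-2-monad of terms without $\oh$, which is strongly finitary. Regard $A$ as a colax $S$-algebra by restriction, and use the notation of Lemma \ref{LEM_necessary}. We show that $\kappa$ has no left adjoint.

Let $x_n\in T^nA$ be the image of $x$ under the iterated unit. Define:
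\[
H_n:(S^nA)^J\to T^nA,\qquad(t_j)_{j\in J}\mapsto\oh(x_n;(t_j)_{j\in\mathbb N}).
\]
The 1-cells of the $T$-resolution of $A$ are strict morphisms that preserve the $x_n$, and its 2-cells are algebra 2-cells with identity components at the $x_n$. So the $H_n$ commute with all of them, and $(aH_1,\gamma H_2)$ is a cocone. It induces a functor $Y\to A$.

For $z\in D^J$, put $w(z)=(\ov[\ou(z_j)])_{j\in J}\in(S^2A)^J$. The morphisms $\theta_{w(z)}$ are parallel, with domain $\upsilon_0:=g((\oc)_j)$. The functor $Y\to A$ sends $\theta_{w(z)}$ to $\langle z|_{\mathbb N}\rangle$, so they are not all equal. But $\kappa\theta_{w(z)}=(\xi_{\ov[\ou(z_j)]})_j$ does not depend on $z$. Indeed, $m_A$ and $Sa$ both send $\ov[\ou(f)]$ to an identity for each morphism $f$ of $D$, so naturality of $\xi$ and connectedness of $D$ show that $\xi_{\ov[\ou(n)]}$ is independent of $n$.

The functor $g$ is bijective on objects, and the morphisms of $Y$ are generated by the images of $g$ and the components of $\theta$. The only morphism of $(SA)^J$ into $(\oc)_j$ is the identity. A component $\theta_w$ with codomain $\upsilon_0$ has $w=(\oc)_j$, and is an identity by \eqref{R1}. So the only morphism of $Y$ into $\upsilon_0$ is the identity. If $\kappa$ had a left adjoint, the counit at $\upsilon_0$ would therefore be an identity, and $\kappa$ would be injective on parallel morphisms out of $\upsilon_0$. We have just seen that it is not.
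\end{proof}

\begin{pr}
Let $J$ be the category $\bullet\to\bullet$. Then $1_J$ is a finitary cartesian 2-monad for which coherence for colax algebras fails. So in \v{S}t\v{e}p\'an's theorem, ``induced by a cartesian monad'' cannot be replaced by ``a cartesian 2-monad'', even on $\cat(\set\times\set)$.
\end{pr}

\section{Open questions}\label{SEC_open}

The conditions of Theorem \ref{THM_main} are sufficient, and Sections \ref{SEC_counter} and \ref{SEC_arities} show that their natural relaxations are false. We have not found a necessary and sufficient condition for an arbitrary 2-monad. Two more specific questions remain:

\begin{itemize}
\item Is there an intrinsic description of the pullback-preserving monads $T_0$ on $\set$ for which $\cat(T_0)$ satisfies coherence? The class contains the finitary monads and those with cartesian multiplication, and it omits the monad of Theorem \ref{THM_counter}(I).
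\item Does Proposition \ref{PROP_cocones} have a counterpart for pseudomonads, with bicolimits in place of strict codescent objects?
\end{itemize}

\end{document}
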